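# A short proof that the quasi-adjacency graph of the Cremona group is hyperbolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lonjou proved that the quasi-adjacency graph of the Voronoi tessellation of the plane Cremona group is Gromov hyperbolic. We deduce this directly from the definition, using one inequality of Noether type and none of the structure theory of the tessellation. We also give a half-page proof of her companion theorem that the Wright graph is not hyperbolic.

## 1. Introduction

Let $G=\operatorname{Bir}(\mathbb P^2)$ over an algebraically closed field of any characteristic. The group $G$ acts on an infinite-dimensional hyperbolic space $\mathbb H$. Lonjou [L1] tiled a convex subset of $\mathbb H$ by the Voronoi cells of the orbit of the class of a line. The *quasi-adjacency graph* $\Gamma$ has one vertex for each cell, and two cells are joined when they share a point at infinity. The main result of [L2] is Theorem A below. Theorem B, from the same paper, answers a question of Minasyan and Osin.

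**Theorem A (Lonjou).** *The graph $\Gamma$ is Gromov hyperbolic.*

**Theorem B (Lonjou).** *The Wright graph of $G$ is not Gromov hyperbolic.*

She also shows, by a short separate argument, that both graphs have infinite diameter.

**Previous proofs.** The only proofs I know are Lonjou's. Her proof of Theorem A rests on the 79-page paper [L1], which describes the cells, their intersections and their points at infinity. A long case analysis in [L2, §3] then shows that cells at distance two in $\Gamma$ are uniformly separated in $\mathbb H$. A second case analysis treats the three types of edges. Her proof of Theorem B uses the theorem of Blanc and Furter [BF] on shortest factorisations into Jonquières maps, together with a degree inequality of Blanc and Cantat [BC].

**What is new.** We replace all the analysis of cells by the single estimate
$$(c\cdot x)(c\cdot s)\le 30\,c^2$$
of Lemma 2. Here $x$ is a vertex nearest to the class $c$, and $s$ is a suitable integral isotropic class attached to $x$. Because the left side is a product, points near a vertex and points far out towards infinity are handled together. Theorem B follows from a Lipschitz projection of the Wright graph to a Euclidean space.

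The proof also shows that Lonjou's general position condition on generators can be dropped (Corollary 5).

We use no result of [L1], [L2] or [BF], and we do not assume the Noether–Castelnuovo theorem. Besides textbook facts on surfaces and hyperbolic spaces, we need only the construction of the Picard–Manin space and the following general criterion, which [L2] also uses.

**Bowditch's criterion** [B2, Proposition 3.1]. *Let a connected graph and $h\ge0$ be given. Suppose that to all vertices $x,y$ there is assigned a connected subgraph $L(x,y)$ containing them, such that*

- *$L(x,y)$ lies in the $h$-neighbourhood of $L(x,z)\cup L(z,y)$ for all $x,y,z$;*
- *$L(x,y)$ has diameter at most $h$ in the graph whenever $d(x,y)\le1$.*

*Then the graph is hyperbolic, with a constant depending only on $h$.*

**Sources of ideas.** Applying this criterion to shadows of geodesics of $\mathbb H$ is Lonjou's strategy. Our shadows imitate the short curves of Masur–Minsky [MM] and Bowditch [B1]. Lemmas 1 and 2 make quantitative, for real classes, the classical proof of the Noether–Castelnuovo theorem by elementary transformations (see [KSC, Chapter 2]). Testing minimality against Jonquières maps appears in [L1]. Inequality (3) below expresses disjointness of horoballs, which Cantat and de Cornulier [CC] used to study distortion in $G$.

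## 2. Definitions

### Classes

A *model* is a smooth projective surface with a birational map to $\mathbb P^2$. The Picard–Manin space $\mathcal Z$ is the completed direct limit of the spaces $\operatorname{Pic}(S)\otimes\mathbb R$ over all models (see [CL, §4]). It carries a $G$-invariant intersection form of signature $(1,\infty)$. Given any model $S$, every class has a unique orthogonal expansion
$$c=c_S-\sum_p\lambda_pe_p,\qquad c_S\in\operatorname{Pic}(S)\otimes\mathbb R,\qquad \sum_p\lambda_p^2<\infty .$$
Here $p$ runs over the points of $S$, including infinitely near ones, and $e_p$ is the exceptional class, with $e_p^2=-1$. The numbers $\lambda_p=c\cdot e_p$ are the *multiplicities of $c$ on $S$*.

A class is *integral* if it lies in some $\operatorname{Pic}(S)$. It is *nef* if it has nonnegative intersection with every curve on every model. For a nef class, $\lambda_p\ge\lambda_q\ge0$ whenever $q$ is infinitely near to $p$. We can therefore list the points of positive multiplicity as $p_1,p_2,\dots$, so that the multiplicities are nonincreasing and the points can be blown up in this order. We always use such an ordering, padding finite lists with general points of multiplicity zero.

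For a nef class put
$$\kappa(c)=-K_S\cdot c-\sum_p\lambda_p\ \in[-\infty,\infty).$$
This is unchanged when a point of $S$ is blown up, so it does not depend on $S$.

Let $\ell$ be the class of a line, and set
$$\mathcal P=\{c: c^2\ge0,\ c\cdot\ell>0\},\qquad \mathcal C=\{c\in\mathcal P: c\text{ is nef},\ \kappa(c)\ge0\}.$$
Both are convex cones. For $u,v\in\mathcal P$ we have $u\cdot v\ge0$, with equality only if $u$ and $v$ are proportional. We also have the standard inequality
$$(u\cdot v)\,c^2\le 2\,(u\cdot c)(v\cdot c)\qquad(u,v,c\in\mathcal P).\tag{1}$$
To see it, assume $c^2=1$. The components of $u$ and $v$ in the negative definite space $c^\perp$ have lengths at most $u\cdot c$ and $v\cdot c$, and Cauchy–Schwarz gives (1).

The space $\mathbb H=\{c\in\mathcal P:c^2=1\}$ has the metric $\cosh\operatorname{dist}(c,c')=c\cdot c'$. Its geodesic segment $[x,y]$ consists of its points $ax+by$ with $a,b\ge0$. Every triangle lies in a hyperbolic plane, so each side lies within $\log(1+\sqrt2)<1$ of the union of the other two.

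### The graph

The vertex set is $X=G\ell$. Thus a vertex $x$ is the class of a line on a model $P_x\cong\mathbb P^2$. It is integral, lies in $\mathcal C$, and has $\kappa(x)=3$.

Lonjou's convex set is $\mathcal E=\mathcal C\cap\mathbb H$. Indeed, conditions 1, 3 and 4 of [L1, Définition 2.1] say that $c$ is nef, and condition 2 says that $\kappa(c)\ge0$. The Voronoi cell of $x$ is
$$V(x)=\{c\in\mathcal E: c\cdot x\le c\cdot y\text{ for all }y\in X\}.$$
Its points at infinity are represented by the classes in
$$\partial V(x)=\{\xi\in\mathcal C:\ \xi^2=0,\ \ \xi\cdot x\le\xi\cdot y\text{ for all }y\in X\}.$$
This is because the homogeneous inequalities defining the cell pass to limits, while for any such $\xi$ the ray from $x$ to $\xi$ lies in $V(x)$.

Distinct vertices $x,y$ are adjacent in $\Gamma$ when $\partial V(x)\cap\partial V(y)\ne\emptyset$. We write $d$ for the distance in $\Gamma$.

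### Cusps

A *cusp of $x$* is a class of one of the following two kinds:

1. $x-e_p$, the class of the pencil of lines through a point $p\in P_x$;
2. $3x-e_{p_1}-\dots-e_{p_9}=-K_S$, where $S\to P_x$ is any sequence of nine blow-ups.

Cusps are integral isotropic classes in $\mathcal P$. Those of the first kind are nef; those of the second kind need not be. Every cusp $s$ of $x$ satisfies
$$s\cdot x=\min_{y\in X}s\cdot y\le3.\tag{2}$$
For the first kind, $s\cdot x=1$ and $s\cdot y$ is a positive integer. For the second, $-K_S\cdot y\ge\kappa(y)=3=s\cdot x$.

A nef cusp of $x$ has $\kappa=2$ or $\kappa=0$, so by (2) it lies in $\partial V(x)$. Hence **vertices with a common nef cusp are equal or adjacent**. We call two vertices *Jonquières neighbours* if they have a common cusp of the first kind.

Each cusp has intersection $1$ with some integral class $e_p$, so proportional cusps are equal. Consequently
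$$s\cdot s'\ge1\quad\text{for any two distinct cusps }s,s'\text{ (of any vertices).}\tag{3}$$

## 3. The main estimate

**Lemma 1.** *Let $n$ and $\lambda_1\ge\lambda_2\ge\dots\ge0$ be real numbers with $\lambda_1+\lambda_2+\lambda_3\le n$ and $\kappa:=3n-\sum\lambda_i\ge0$. Then*
$$n^2-\sum_i\lambda_i^2\ \ge\ (n-3\lambda_3)(n-\lambda_1)+\lambda_3\kappa+(\lambda_3-\lambda_{10})\sum_{i\ge10}\lambda_i ,$$
*and the three terms on the right are nonnegative.*

*Proof.* We have the identity
$$n^2-\sum_i\lambda_i^2=n(n-3\lambda_3)+\lambda_3\kappa+\sum_i\lambda_i(\lambda_3-\lambda_i).$$
In the last sum, the terms $i=1,2$ total at least $-\lambda_1(\lambda_1+\lambda_2-2\lambda_3)\ge-\lambda_1(n-3\lambda_3)$. The terms $3\le i\le9$ are nonnegative. Each term with $i\ge10$ is at least $\lambda_i(\lambda_3-\lambda_{10})$. ∎

**Lemma 2.** *Let $c\in\mathcal C$ and $x\in X$. Suppose that $c\cdot x\le c\cdot y$ for every Jonquières neighbour $y$ of $x$. Then:*

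*(a) some cusp $s$ of $x$ satisfies $(c\cdot x)(c\cdot s)\le30\,c^2$;*

*(b) if $c\in X$, then $c=x$.*

*Proof.* On $P_x$ write $c=nx-\sum\lambda_ie_{p_i}$ with $\lambda_1\ge\lambda_2\ge\cdots$. Put
$$F=x-e_{p_1},\qquad t=c\cdot F=n-\lambda_1 .$$
If $c\in X$, then $c^2=1$, $\kappa(c)=3$ and $t\ge1$.

**Case 1: $\lambda_2+\lambda_3\le t$.** The cusp $H=3x-e_{p_1}-\dots-e_{p_9}$ has $c\cdot H=\kappa(c)+\sum_{i\ge10}\lambda_i$. So Lemma 1 gives
$$c^2\ge(n-3\lambda_3)\,(c\cdot F)+(\lambda_3-\lambda_{10})\,(c\cdot H).$$
The two coefficients are nonnegative. Since $\lambda_3\le n/3$ and $\lambda_{10}\le3n/10$, their sum $n-2\lambda_3-\lambda_{10}$ is at least $n/30$. Hence (a) holds with $s=F$ or $s=H$.

If $c\in X$, Lemma 1 gives $1\ge(n-3\lambda_3)+3\lambda_3=c\cdot x$, so $c=x$.

**Case 2: $\lambda_2+\lambda_3>t$.** Then $c$ is not proportional to $F$, so $t>0$. We shall apply Lemma 1 on another model.

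Consider Hirzebruch models $Y\cong\mathbb F_m$ with fibre class $F$. Let $\sigma$ be a section with $\sigma^2=-m$, and put
$$\ell_Y=\tfrac12(-K_Y-F)=\sigma+\tfrac{m+1}2F .$$
For the blow-up $Y_0$ of $P_x$ at $p_1$ we have $\ell_{Y_0}=x$. Whenever $m=1$, the class $\ell_Y$ is a vertex with cusp $F$. By hypothesis, therefore,
$$m=1\ \Longrightarrow\ c\cdot\ell_Y\ge n.\tag{4}$$

The elementary transformation at a point $p\in Y$ blows up $p$ and contracts the curve of class $F-e_p$. It changes $m$ by $\pm1$, and lowers $m$ if $m\ge1$ and $p\notin\sigma$. It replaces $\ell_Y$ by $\ell_Y+\frac12F-e_p$. It replaces the multiplicity $\lambda_p$ by $t-\lambda_p$ and leaves the other multiplicities unchanged.

Start from $Y_0$. As long as the two largest multiplicities $\alpha\ge\beta$ satisfy $\alpha+\beta>t$, perform the elementary transformations at the corresponding points $p$ and $q$, in turn. The second one is defined: $q$ lies on the blow-up of $p$, and it is not on the contracted curve because $c\cdot(F-e_p-e_q)<0$. Each such double step keeps $m$ odd and lowers $c\cdot\ell_Y$ by $\alpha+\beta-t>0$.

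This process stops. A step with $\beta\ge t/2$ lowers the finite number of multiplicities exceeding $t/2$. A step with $\beta<t/2$ is the last, since afterwards one multiplicity is $t-\beta$ and all the others are at most $\beta$.

Let $Y\cong\mathbb F_m$ be the final model and put $n'=c\cdot\ell_Y$. At least one step was made, so $n'<n$, and (4) forces $m\ge3$. Since $c\cdot\sigma\ge0$,
$$n'\ge\tfrac{m+1}2\,t\ge2t.$$
We can return to a model $\mathbb F_1$ by $m-1$ elementary transformations, each raising $c\cdot\ell_Y$ by at most $t/2$. So (4) also gives
$$n\le n'+\tfrac{m-1}2\,t\le2n'.$$

The classes $\ell_Y$ and $e=\ell_Y-F$ form an orthogonal basis of $\operatorname{Pic}(Y)$, with squares $1$ and $-1$, and $-K_Y=3\ell_Y-e$. Put $\mu_1=c\cdot e=n'-t$, and let $\mu_2\ge\mu_3\ge\cdots$ be the multiplicities of $c$ on $Y$. Then
$$c^2=n'^2-\sum\mu_i^2,\qquad\kappa(c)=3n'-\sum\mu_i,\qquad\mu_2+\mu_3\le t\le\mu_1 .$$
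Thus Lemma 1 applies to $n'$ and the $\mu_i$, and gives
$$c^2\ge(n'-3\mu_3)\,t+\mu_3\,\kappa(c).$$
As $\mu_3\le t/2\le n'/4$, we obtain $c^2\ge n't/4\ge nt/8$. This proves (a) with $s=F$.

If $c\in X$, the last display gives $1\ge n'\ge2t\ge2$. So Case 2 does not occur for $c\in X$, which completes (b). ∎

**Corollary 3.** *Let $x,y\in X$.*

*(i) One can pass from $x$ to $y$ in fewer than $x\cdot y$ steps between Jonquières neighbours. In particular $\Gamma$ is connected and $d(x,y)<x\cdot y$.*

*(ii) If $x$ and $y$ are adjacent, they have a common nef cusp.*

*(iii) If $x$ and $y$ have a common cusp, then $d(x,y)<54$.*

*Proof.* (i) If $x\ne y$, Lemma 2(b) with $c=y$ gives a Jonquières neighbour $x'$ of $x$ with $x'\cdot y<x\cdot y$. Induct on this positive integer.

(ii) Let $\xi\in\partial V(x)\cap\partial V(y)$. Since $\xi^2=0$, Lemma 2(a) gives a cusp of $x$ and a cusp of $y$ orthogonal to $\xi$. Both are proportional to $\xi$, so they are equal and nef.

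(iii) If the common cusp $s$ is nef, then $d(x,y)\le1$. Otherwise $s=-K_S$, and some irreducible curve $C\subset S$ has $s\cdot C\le-1$. Adjunction gives $C^2\ge s\cdot C-2$, so the class $u=3s-C$ satisfies
$$u^2=-6\,s\cdot C+C^2\ge-5\,s\cdot C-2\ge3 .$$
Also $u\cdot s>0$, so $u\in\mathcal P$. Since $x$ and $y$ are nef, (2) gives $u\cdot x\le9$ and $u\cdot y\le9$. By (1), $x\cdot y\le2\cdot81/3=54$. Now apply (i). ∎

## 4. Proof of Theorem A

For $c\in\mathbb H$ define the *shadow*
$$M(c)=\{x\in X:\ (c\cdot x)(c\cdot s)\le30\text{ for some cusp }s\text{ of }x\}.$$
By (2), $x\in M(x)$ for every vertex $x$. Put $D=64\cdot30^2$.

**Lemma 4.** *Let $x,y\in X$ and $c,c'\in\mathbb H$.*

*(a) If $c\in[x,y]$, then $M(c)\ne\emptyset$.*

*(b) If $\operatorname{dist}(c,c')\le1$, $x\in M(c)$ and $y\in M(c')$, then $d(x,y)\le D$.*

*(c) If $d(x,y)\le1$ and $c\in[x,y]$, then $M(c)$ contains $x$ or $y$.*

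*Proof.* (a) Write $c=ax+by$ with $a,b\ge0$, so that $c\in\mathcal C$. The numbers $c\cdot z$ with $z\in X$ lie in $a\mathbb N+b\mathbb N$, which meets every bounded interval in a finite set. So some vertex $z$ minimises $c\cdot z$, and $z\in M(c)$ by Lemma 2(a).

(b) Let $s$ and $s'$ be cusps witnessing $x\in M(c)$ and $y\in M(c')$. Since $c\cdot c'\le\cosh1<2$, inequality (1) gives $c\cdot u\le4\,c'\cdot u$ for all $u\in\mathcal P$. Using (1) twice more,
$$(x\cdot y)(s\cdot s')\le4\,(c\cdot x)(c\cdot s)\,(c\cdot y)(c\cdot s')\le4\cdot30\cdot16\cdot30=D .$$
If $s\ne s'$, then $x\cdot y\le D$ by (3), and Corollary 3(i) applies. If $s=s'$, Corollary 3(iii) applies.

(c) By Corollary 3(ii), $x$ and $y$ have a common cusp $s$. Write $c=ax+by$, say with $a\ge b\ge0$. Then $c\cdot s\le6a$ by (2), and $a\,(c\cdot x)\le c^2=1$. Hence $(c\cdot x)(c\cdot s)\le6$. ∎

*Proof of Theorem A.* Let $M[x,y]$ be the union of the shadows $M(c)$ for $c\in[x,y]$. Let $L(x,y)$ be the subgraph spanned by the vertices within distance $D$ of $M[x,y]$. It contains $x$ and $y$. We check the hypotheses of Bowditch's criterion.

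*Connectedness.* Every vertex of $L(x,y)$ is joined inside $L(x,y)$ to some $w\in M(c)$ with $c\in[x,y]$. Cut $[x,c]$ into pieces of length at most $1$. By Lemma 4(a,b), there is a sequence in $M[x,y]$ from $x$ to $w$ whose consecutive terms are at distance at most $D$. Geodesics between consecutive terms lie in $L(x,y)$.

*Thin triangles.* Every $c\in[x,y]$ is within distance $1$ of $[x,z]\cup[z,y]$. By Lemma 4(a,b), $M[x,y]\subset L(x,z)\cup L(z,y)$. So $L(x,y)$ lies in the $(D+1)$-neighbourhood of this union.

*Edges.* If $d(x,y)\le1$, then by Lemma 4(b,c) every vertex of $M[x,y]$ is within $D$ of $x$ or $y$. So $L(x,y)$ has diameter at most $4D+2$.

The criterion applies with $h=4D+2$. ∎

Let $\Gamma^+$ be the graph on $X$ in which distinct vertices $x,y$ are joined when the map $P_x\dashrightarrow P_y$ is a Jonquières map or has at most nine base points, in any position. Here a Jonquières map is one that sends a pencil of lines to a pencil of lines.

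**Corollary 5.** *The graph $\Gamma$ is a subgraph of $\Gamma^+$, and every graph between the two is hyperbolic.*

*Proof.* We check that $x,y$ are joined in $\Gamma^+$ exactly when they have a common cusp. Jonquières maps correspond to common cusps of the first kind. A map with at most nine base points is resolved by a sequence of nine blow-ups $S\to P_x$, and then $-K_S$ is a common cusp. Conversely, suppose that $S\to P_x$ is such a sequence and $-K_S$ is a common cusp. Then $-K_S\cdot y=3=\kappa(y)$, so all multiplicities of $y$ on $S$ vanish, and $S$ resolves the map.

Corollary 3(ii,iii) now gives $\Gamma\subset\Gamma^+$ and $d\le54\,d_{\Gamma^+}$. So every intermediate graph is quasi-isometric to $\Gamma$. ∎

In [L2] the edges are also described using Jonquières maps and maps with at most nine base points in "almost general position". This excludes four points on a line, seven on a conic, and two points proximate to a third. Each of these configurations prevents $-K_S$ from being nef. The graph so described therefore lies between $\Gamma$ and $\Gamma^+$, and Corollary 5 covers that formulation too, without appeal to [L1].

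## 5. Proof of Theorem B

The Wright graph $\mathcal W$ (see [W] and [L2, §2.1]) has three types of vertices: models $\mathbb P^2$, rulings of models $\mathbb F_1$, and models $\mathbb P^1\times\mathbb P^1$. We represent them, respectively, by the class of a line, the class of a fibre, and the sum of the two fibre classes. The edges of $\mathcal W$ are the sides of the triangles
$$\{\,x,\ \ x-e_p,\ \ 2x-e_p-e_q\,\},\qquad x\in X,\quad p\ne q\in P_x .$$
Thus each vertex $v$ is a class in $\mathcal C$ with $\kappa(v)\ge2$, and adjacent vertices satisfy $v\cdot w\le2$. The graph is connected by Corollary 3(i). We show that $\mathbb Z^8$ embeds quasi-isometrically in it.

Take a general pencil of plane cubics. It has nine distinct base points and a smooth member. All its members are reduced and irreducible, because the cubic forms that factor have codimension two. Blowing up the base points gives a relatively minimal elliptic surface $S$ with fibre class $s=-K_S$.

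*A Lipschitz projection.* On $s^\perp\subset\mathcal Z$, the formula $\|u\|=\sqrt{-u^2}$ defines a Euclidean seminorm with kernel $\mathbb Rs$. Every vertex $v$ has $v\cdot s\ge\kappa(v)\ge2$. Put $\hat v=v/(v\cdot s)$, so that all differences $\hat v-\hat w$ lie in $s^\perp$. For adjacent vertices,
$$\|\hat v-\hat w\|^2\le2\,\hat v\cdot\hat w=\frac{2\,v\cdot w}{(v\cdot s)(w\cdot s)}\le1 .$$
Hence $d_{\mathcal W}(v,w)\ge\|\hat v-\hat w\|$ for all vertices $v,w$.

*A lattice of translations.* Let $E$ be the generic fibre of $S$. Since all fibres are reduced and irreducible, restriction identifies $\operatorname{Pic}(S)/\mathbb Zs$ with $\operatorname{Pic}(E)$. Therefore
$$\Lambda=\operatorname{Pic}^0(E)=(\operatorname{Pic}(S)\cap s^\perp)/\mathbb Zs$$
is a lattice of rank $8$ with Euclidean norm $\|\cdot\|$.

Translation of $E$ by $a\in\Lambda$ extends to an automorphism $\tau_a$ of $S$, by relative minimality. This gives a homomorphism $\Lambda\to G$. Since $\ell$ has degree $3$ on $E$, we have $\tau_a\ell\equiv\ell+3a\pmod{\mathbb Zs}$. As $\tau_a\ell\cdot s=3$, it follows that
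$$d_{\mathcal W}(\tau_a\ell,\tau_b\ell)\ge\|a-b\|\qquad(a,b\in\Lambda).$$

The orbit map $a\mapsto\tau_a\ell$ is also Lipschitz, because $\Lambda$ is finitely generated. So it is a quasi-isometric embedding of $\mathbb Z^8$ in $\mathcal W$. A geodesic space that embeds quasi-isometrically in a hyperbolic geodesic space is itself hyperbolic [BH, Theorem III.H.1.9]. The Cayley graph of $\mathbb Z^8$ is not hyperbolic, so neither is $\mathcal W$. ∎
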